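\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\Ac}{\mathsf A}
\newcommand{\fc}{\mathsf f}
\newcommand{\Fc}{\mathsf F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A pointwise estimate for the Ericksen-Leslie system]
{A short proof of well-posedness of the Ericksen-Leslie system with
unequal Frank constants in $L^3_{uloc}(\R^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong and Mei that the
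Ericksen-Leslie system for the Oseen-Frank model has a smooth solution
when $(v_0,\D u_0)$ is small in $L^3_{uloc}(\R^3)$. Freezing the
coefficients of the director equation shows that $|(v,\D u)|$ at time $t$
is bounded pointwise by a multiple of the Poisson integral of
$|(v_0,\D u_0)|$ at height $\sqrt t$. This bound replaces the energy
estimates, the pressure estimates and the covering arguments, and no
nonlinear existence theorem is quoted. The proof needs no condition on
$u_0$ at infinity. We also prove uniqueness without assuming finite energy.
\end{abstract}

\maketitle

\section{\bf Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid
crystal is described by a velocity $v\in\R^3$, a pressure $q$ and a director
$u\in S^2$. Its elastic energy has the Oseen-Frank density
\begin{align*}
W(u,\D u)={}&k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\\
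&+(k_2+k_4)\big(\tr(\D u)^2-(\dv u)^2\big).
\end{align*}
We assume only that $k_1,k_2,k_3>0$. Writing $p^i_\alpha$ for the variable
$\p_\alpha u^i$, we consider in $\R^3$ the system
\begin{align}
&\p_tv-\Delta v+\D q=\dv F,\qquad \dv v=0,\qquad
F^{ij}=-v^iv^j-\p_iu^kW_{p^k_j},\label{EL1}\\
&\p_tu+v\cdot\D u=(I-u\otimes u)\big(\p_\alpha W_{p_\alpha}-W_u\big).\label{EL2}
\end{align}
By the product rule, this is the system studied in \cite{HM}. Throughout,
\[
U=(v,\D u),\qquad U_0=(v_0,\D u_0),\qquad
\|\varphi\|_{L^r_R}=\sup_{x\in\R^3}\|\varphi\|_{L^r(B_R(x))},
\]
and $L^3_{uloc}$ is the space with norm $\|\cdot\|_{L^3_1}$.

When $W=|\D u|^2$ the system is semilinear. In that case Wang \cite{W} proved
well-posedness for small data in $BMO^{-1}\times BMO$, and Hineman-Wang
\cite{HW} treated small $U_0\in L^3_{uloc}$ by a local $L^3$-energy inequality.
For unequal constants, \eqref{EL2} is a quasilinear system and their derivation
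of that inequality breaks down. Weak solutions in $\R^2$ were constructed by
Hong-Xin \cite{HX}, and local strong solutions in $\R^3$ by Hong-Li-Xin
\cite{HLX} and Wang-Wang \cite{WW}. Starting from these strong solutions,
Hong-Mei \cite{HM} extended the theorem of Hineman-Wang to unequal constants.
Their proof combines local energy inequalities at two levels with three pressure
estimates, and recovers the $L^3$-norm by interpolation and summation over nested
coverings. Higher energy estimates then give smoothness. Our purpose is to give a
simpler proof of their theorem.

For data that do not decay, the pressure has to be normalized, since $v=c(t)$,
$q=-c'(t)\cdot x$ and a constant $u$ solve the system for any $c$. We use the
standard normalization by Duhamel's formula. Let $\mathbb P$ be the Leray
projection and $K_t$ the kernel of $e^{t\Delta}\mathbb P\dv$.

\smallskip
\noindent{\bf Definition.}
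{\it We write $U\in C_*([0,T),L^3_{uloc})$ if $U:(0,T)\to L^3_{uloc}$ is
continuous, is bounded near $t=0$, and $U(t)\to U_0$ in $L^3_{loc}$ as $t\to0$.
A solution on $[0,T)$ with data $(v_0,u_0)$ is a smooth map
$(v,u):\R^3\times(0,T)\to\R^3\times S^2$ satisfying \eqref{EL1}--\eqref{EL2} for
some $q$, such that $U\in C_*([0,T),L^3_{uloc})$, $u(t)\to u_0$ in $L^3_{loc}$, and}
\begin{equation}\label{mild}
v(t)=e^{t\Delta}v_0+\int_0^tK_{t-s}*F(s)\,ds .
\end{equation}

\begin{theorem}\label{thm1}
There are $\e_0,N>0$, depending only on $k_1,\dots,k_4$, with the following
property. Let $(v_0,u_0):\R^3\to\R^3\times S^2$ satisfy
\[
\dv v_0=0,\qquad \|U_0\|_{L^3_{R_0}}\le\e_0
\]
for some $R_0>0$. Then there is a solution with data $(v_0,u_0)$ on a maximal
interval $[0,T^*)$, where $T^*>R_0^2/2$, such that:
\begin{itemize}
\item[(i)] $U\in C_*([0,T^*),L^3_{uloc})$, and $\|U(t)\|_{L^3_{R_0}}\le N\e_0$
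for $t\le R_0^2/2$.
\item[(ii)] $(v,u)$ is smooth, with all derivatives bounded on $\R^3\times J$
for every compact $J\subset(0,T^*)$.
\item[(iii)] If $T^*<\infty$, then $T^*$ is the first positive time for which
there are $t_j\uparrow T^*$ and $x_j\in\R^3$ with
\begin{equation}\label{conc}
\limsup_{j\to\infty}\|U(t_j)\|_{L^3(B_R(x_j))}>\e_0\quad\text{for every }R>0.
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{HM}, without the hypothesis made there that $u_0$
tends to a constant at infinity. The centres in \eqref{conc} may move with time.
Thus the criterion reads $\limsup_{t\uparrow T^*}\|U(t)\|_{L^3_R}>\e_0$ for all
$R$, which is the form proved in \cite[Section 4]{HM} and stated in
\cite[Theorem 1.2]{HW}.

The proof rests on the estimate
\begin{equation}\label{main}
|U(x,t)|\le N\,\big(P_{\sqrt t}*|U_0|\big)(x),
\end{equation}
where $P_r$ is the Poisson kernel of $\R^3$. The bound in (i) follows from it by
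Minkowski's inequality. To obtain \eqref{main}, we write \eqref{EL2} as
$\p_tu=\dv(A(u)\D u)+O(|U|^2)$ and freeze $A(u)$ at the point $x$, in space only.
At distance $|y|$ from $x$ the error in the coefficient is at most
$C|y|\,\|\D u\|_\infty$, and the factor $|y|$ compensates for one derivative of
the frozen kernel. The quasilinear term then obeys the same bound as the
Navier-Stokes nonlinearity. The same linear lemma yields the higher derivatives
and the convergence to the initial data. We apply it to a sequence of linear
problems, so no local theory for \eqref{EL1}--\eqref{EL2} is needed.

The tools come from earlier work. The time weights are those of Kato \cite{Ka}.
Pointwise majorants for the Navier-Stokes equations go back to Calder\'on
\cite{Ca}; see also \cite{CP,LR2}. Freezing coefficients at the point of
evaluation is a form of Levi's parametrix method, and Chen-Hu-Nguyen \cite{CHN}
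use it to prove Schauder estimates for critical quasilinear problems. Retarded
approximations were used in \cite{CKN}. The splitting of $W$ in Lemma
\ref{structure} is standard (see \cite{HKL,HX}), and a related extension of the
director equation off the sphere appears in \cite{WW}.

Estimate \eqref{main} also gives \cite[Corollary 1.2]{HM}.

\begin{cor}\label{cor}
If $\dv v_0=0$, $|u_0|=1$ and $\|U_0\|_{L^3(\R^3)}\le\e_0$, then there is a
solution on $[0,\infty)$ with $U\in C([0,\infty),L^3(\R^3))$.
\end{cor}

Our second result concerns uniqueness.

\begin{theorem}\label{thm2}
One can choose $\e_0$ and a constant $\e_1>N\e_0$, depending only on
$k_1,\dots,k_4$, so that the following holds for the data of Theorem \ref{thm1}.
Every solution with these data that satisfies
$\limsup_{t\to0}\|U(t)\|_{L^3_R}<\e_1$ for some $R>0$ is a restriction of the
solution in Theorem \ref{thm1}.
\end{theorem}

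In \cite[Theorem 1.3]{HM}, uniqueness among solutions with the bound in (i) is
proved under the additional assumption of finite energy. Like Li-Titi-Xin
\cite{LTX} and Hong-Mei, we estimate the difference of two solutions one
derivative below the energy level. For the velocity we use maximal regularity,
in the spirit of Monniaux \cite{Mo}. Lemma \ref{structure} takes the place of the
rotation argument of \cite{HM}.

\begin{remark}
For solutions with $U\in L^\infty_tL^2_x$, condition \eqref{mild} is automatic.
The difference of its two sides is divergence free, and its curl solves the heat
equation with zero data. So the difference is a harmonic field in $L^1+L^2$, and
it vanishes. Hence Theorem \ref{thm2} contains the uniqueness theorem of \cite{HM}.
\end{remark}

Section 2 proves \eqref{main} for the approximations, and Section 3 bounds their
derivatives. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section 4,
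and Theorem \ref{thm2} in Section 5.

\section{\bf Key pointwise estimates}

Constants $C$ depend only on $k_1,\dots,k_4$, and constants $C_k$ also on the
order $k$ of differentiation. We write $C_b^\infty$ for the smooth functions on
$\R^3$ that are bounded together with all their derivatives. We quote two
classical linear facts.

\smallskip
\noindent(L1) \cite[Chapter 11]{LR} The Oseen kernel satisfies
$|K_t(x)|\le C(\sqrt t+|x|)^{-4}$.

\smallskip
\noindent(L2) \cite[Chapter 9]{Fr}, \cite[Chapter VII]{LSU} Let
$\Ac=(\Ac^{\alpha\beta}_{ij})$, $\fc$ and $w_0$ be in $C_b^\infty$, and suppose
that for some $\lambda>0$
\begin{equation}\label{ell}
\Ac^{\alpha\beta}_{ij}\,p^i_\alpha p^j_\beta\ge\lambda|p|^2
\quad\text{for all }p\in\R^{3\times3}.
\end{equation}
Then the system $\p_tw=\dv(\Ac\D w)+\fc$, $w(0)=w_0$, has a smooth solution that
is bounded, with all its derivatives, on $\R^3\times[0,T]$ for every finite $T$.

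\smallskip
By (L1), the formula $\mathbb P\dv\Fc=K_1*\Fc-\int_0^1K_s*\Delta\Fc\,ds$ extends
$\mathbb P\dv$ to a continuous operator on $C_b^\infty$. Cutting off $\Fc$ and
using dominated convergence, we see that it keeps its usual properties: the field
$\mathbb P\dv\Fc$ is divergence free, it differs from $\dv\Fc$ by a gradient, and
$e^{t\Delta}\mathbb P\dv\Fc=K_t*\Fc$.

We first put \eqref{EL2} in a form that is uniformly parabolic for all
$u\in\R^3$. Fix $\lambda=2\min\{k_1,k_2,k_3\}$.

\begin{lemma}\label{structure}
There are a tensor $A(z)$ of class $C_b^\infty$ satisfying \eqref{ell}, and
quadratic forms $f(z,U)$, $F(z,U)$ in $U$ with $C_b^\infty$ coefficients in
$z\in\R^3$, with the following properties. For smooth $(v,u)$ with $|u|=1$, the
tensor in \eqref{EL1} is $F(u,U)$, and \eqref{EL2} is equivalent to
\begin{equation}\label{ext}
\p_tu=\dv(A(u)\D u)+f(u,U).
\end{equation}
For every smooth $\R^3$-valued solution $u$ of \eqref{ext}, the function
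$\rho=|u|^2-1$ satisfies
\begin{equation}\label{rho}
|\p_t\rho+v\cdot\D\rho-\lambda\Delta\rho|\le C|\D u|^2|\rho| .
\end{equation}
\end{lemma}

\begin{proof}
Let $V(z,p)$ be the sum of the first three terms of $W$, with $k_i$ replaced by
$k_i-\lambda/2$. It is a nonnegative quadratic form in $p$ for every $z\in\R^3$.
Since $|\D u|^2=\tr(\D u)^2+|\curl u|^2$, we have for $|z|=1$ and all $p$
\[
W(z,p)=\tfrac\lambda2|p|^2+V(z,p)
+(k_2+k_4-\tfrac\lambda2)\big(\tr p^2-(\tr p)^2\big).
\]
The last term is a null Lagrangian and contributes nothing to
$W_{p_\alpha p_\beta}\p_\alpha\p_\beta u$. Let $B^{\alpha\beta}(z)$ be the
$3\times3$ matrix $V_{p_\alpha p_\beta}$. Then, for $|u|=1$,
\[
\p_\alpha W_{p_\alpha}-W_u
=\lambda\Delta u+B^{\alpha\beta}(u)\p_\alpha\p_\beta u+Q_0(u,\D u).
\]
Here $Q_0$, and $Q$ below, are quadratic in $\D u$ with coefficients polynomial
in $u$. Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $B_2$, and put
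$\Pi(z)=\chi(z)(|z|^2I-z\otimes z)$. If $|u|=1$, then
\[
\p_\alpha\p_\beta u=\Pi(u)\p_\alpha\p_\beta u-(\p_\alpha u\cdot\p_\beta u)\,u,
\]
so \eqref{EL2} becomes
\begin{equation}\label{ext2}
\p_tu+v\cdot\D u=\lambda\Delta u+\lambda\chi(u)|\D u|^2u
+\Pi(u)\big[B^{\alpha\beta}(u)\Pi(u)\p_\alpha\p_\beta u+Q(u,\D u)\big].
\end{equation}
For arbitrary $u\in\R^3$, equation \eqref{ext2} has the form \eqref{ext} with
$A^{\alpha\beta}=\lambda\delta_{\alpha\beta}I+\Pi B^{\alpha\beta}\Pi$, and this
defines $f$. The quadratic form of $A$ is $\lambda|p|^2+2V(z,\Pi p)$, which gives
\eqref{ell}. Since $\Pi$ is symmetric and $\Pi(z)z=0$, the scalar product of
\eqref{ext2} with $2u$ is
\[
\p_t\rho+v\cdot\D\rho-\lambda\Delta\rho=2\lambda|\D u|^2\big(\chi(u)|u|^2-1\big).
\]
This implies \eqref{rho}. Finally, set $F^{ij}=-v^iv^j-\chi(u)\p_iu^kW_{p^k_j}$.
\end{proof}

Let $P_r(x)=\pi^{-2}r(r^2+|x|^2)^{-2}$ and $\Phi_t=P_{\sqrt t}$. We have
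$\int P_r=1$ and $P_r*P_{r'}=P_{r+r'}$. Moreover $P_r/r$ decreases and $r^3P_r$
increases with $r$. Hence
\begin{equation}\label{Phi}
\Phi_{t-s}*\Phi_s\le\sqrt2\,\Phi_t\quad(0<s<t),\qquad
\Phi_s\le3\,\Phi_t\quad(t/2\le s\le t).
\end{equation}
The kernel of $\D^ke^{t\Delta}$ is bounded by $C_kt^{-k/2}\Phi_t$, and (L1) says
that $|K_t|\le Ct^{-1/2}\Phi_t$. The next lemma extends these bounds to variable
coefficients.

\begin{lemma}\label{linear}
Let $(v,u)$ be Lipschitz in time on $\R^3\times[\tau,t]$ and solve
\begin{equation}\label{lin}
\p_tv=\Delta v+\mathbb P\dv\Fc,\qquad \p_tu=\dv(\Ac\D u)+\fc .
\end{equation}
Assume that $v,u,\Ac,\fc,\Fc$ are bounded with all spatial derivatives, and that
$\Ac$ is a step function of time satisfying \eqref{ell} and
$|\Ac|\le\|A\|_\infty$. Then for each $x\in\R^3$ there is a matrix kernel
$\Gamma$, depending on $x,\tau,t$, such that
\[
\int_{\R^3}\Gamma=I,\qquad |\Gamma|+\sqrt{t-\tau}\,|\D\Gamma|\le C\Phi_{t-\tau},
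\]
and
\begin{equation}\label{rep}
\big|U(x,t)-(\Gamma*U(\tau))(x)\big|
\le C\int_\tau^t\!\!\int_{\R^3}\frac{\Phi_{t-s}(y)}{\sqrt{t-s}}\,S(x,y,s)\,dy\,ds,
\end{equation}
where
\[
S(x,y,s)=(|\fc|+|\Fc|)(x-y,s)+\frac{|\Ac(x-y,s)-\Ac(x,s)|}{|y|}\,|\D u(x-y,s)|.
\]
\end{lemma}

\begin{proof}
For the component $v$, use Duhamel's formula and (L1), with the heat kernel as
$\Gamma$.

For $\D u$, put $a(s)=\Ac(x,s)$ and let $G_{t,s}(y)$ be the fundamental matrix of
$\p_t-\dv(a\D\,\cdot\,)$. Its Fourier transform solves
\[
\p_t\widehat G_{t,s}=-a^{\alpha\beta}(t)\xi_\alpha\xi_\beta\,\widehat G_{t,s},
\qquad\widehat G_{s,s}=I .
\]
Thus $\int G_{t,s}=I$, and by \eqref{ell} the operator norm of $\widehat G_{t,s}$
is at most $e^{-\lambda(t-s)|\xi|^2}$. Differentiating the equation in $\xi$ and
using variation of constants, we obtain by induction on $k$
\[
|\D_\xi^k\widehat G_{t,s}|\le C_k(1+|\xi|)^ke^{-\lambda(t-s)|\xi|^2}
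\qquad(0\le t-s\le1).
\]
So for $t-s=1$ the kernel $G_{t,s}$ lies in a fixed bounded subset of the
Schwartz class. Parabolic scaling gives, for all $s<t$,
\begin{equation}\label{G}
|G_{t,s}(y)|+\sqrt{t-s}\,\big(|\D G_{t,s}(y)|+|y|\,|\D^2G_{t,s}(y)|\big)
\le C\Phi_{t-s}(y).
\end{equation}
Now $\p_tu-\dv(a\D u)=\fc+\dv((\Ac-a)\D u)$. Duhamel's formula yields
\[
\D u(t)=G_{t,\tau}*\D u(\tau)+\int_\tau^t\Big[\D G_{t,s}*\fc
+\D\p_\alpha G_{t,s}*\big((\Ac-a)^{\alpha\beta}\p_\beta u\big)\Big]ds .
\]
Evaluate this at $x$ and apply \eqref{G}.
\end{proof}

We now fix data with $\dv v_0=0$, $|u_0|=1$ and $U_0\in L^3_{uloc}$, and set
\[
g(t)=\Phi_t*|U_0| .
\]
For all $R,t>0$ we have, with an absolute constant $C_*$,
\begin{equation}\label{g}
\|g(t)\|_{L^3_R}\le\|U_0\|_{L^3_R},\qquad
\sqrt t\,\|g(t)\|_\infty\le C_*\|U_0\|_{L^3_{\sqrt t}} .
\end{equation}
The first bound is Minkowski's inequality. The second reduces by scaling to
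$t=1$, where $g(x,1)\le C\sum_{n\in\mathbb Z^3}(1+|n|)^{-4}\|U_0\|_{L^1(B_1(x+n))}$.
Our smallness hypothesis, for some $0<T\le\infty$ and $0<\delta\le1$, is
\begin{equation}\label{small}
\sqrt t\,\|g(t)\|_\infty\le\delta\quad\text{for }0<t<T.
\end{equation}

To define the approximations, take a time step $0<h<T$. For a function $\varphi$
of $t\ge h$, write $\ul\varphi(t)=\varphi(h\lfloor t/h\rfloor)$, and note that
$t/2\le h\lfloor t/h\rfloor\le t$. Let $(v,u)=(v^h,u^h)$ solve \eqref{lin} for
$t\ge h$ with
\begin{equation}\label{scheme}
\Ac=A(\ul u),\quad \fc=f(\ul u,\ul U),\quad \Fc=F(\ul u,\ul U),\qquad
(v,u)(h)=e^{h\Delta}(v_0,u_0).
\end{equation}
On each interval $[jh,(j+1)h]$ this is a linear problem whose coefficients and
sources are known, lie in $C_b^\infty$ and do not depend on time. By (L2), the
approximation exists for all $t\ge h$ and satisfies the hypotheses of Lemma
\ref{linear}. We omit the index $h$ until Section 4.

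\begin{prop}\label{key}
There is $N$, depending only on $k_1,\dots,k_4$, such that if \eqref{small} holds
with $\delta<N^{-2}$, then $|U|\le Ng$ on $\R^3\times[h,T)$.
\end{prop}

\begin{proof}
Fix $T'\in(h,T)$ and $0<\kappa\le\delta/\sqrt{T'}$, and put $g_\kappa=g+\kappa$.
The function
\[
M(t)=\sup_{\R^3\times[h,t]}|U|/g_\kappa
\]
is finite, continuous and nondecreasing on $[h,T']$, and $M(h)\le C$. For
$h\le s\le t$, \eqref{Phi} and \eqref{small} give
$|\ul U(s)|\le3M(t)g_\kappa(s)\le6\delta M(t)s^{-1/2}$. Since
$|\D\Ac|\le C|\ul U|$, it follows that
\[
S(x,y,s)\le C\|\ul U(s)\|_\infty\,(|\ul U|+|U|)(x-y,s)
\le C\delta M(t)^2s^{-1/2}g_\kappa(x-y,s).
\]
Apply Lemma \ref{linear} with $\tau=h$. As
$\Phi_{t-s}*g_\kappa(s)\le\sqrt2\,g_\kappa(t)$, we get
\[
|U(t)|\le Cg_\kappa(t)\Big(1+\delta M(t)^2\int_0^t\frac{ds}{\sqrt{s(t-s)}}\Big).
\]
The integral equals $\pi$. So there is a constant $N$ with $M(h)\le N/2$ and
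$M\le\frac N2(1+\delta M^2)$. If $\delta N^2<1$, the value $M=N$ is excluded, and
$M<N$ by continuity. Let $\kappa\to0$ and then $T'\to T$.
\end{proof}

From now on $\delta<N^{-2}$. We record a simple bound for the heat equation, to
be used twice. Suppose that $\mu\in\{1,\lambda\}$ and that $w$ is a bounded
solution on $\R^3\times[\tau,t]$ of
\[
\p_tw-\mu\Delta w=\dv H_1+H_0,\qquad |H_1(s)|+\sqrt s\,|H_0(s)|\le Lg(s).
\]
Then Duhamel's formula and \eqref{Phi} give
\begin{equation}\label{heat}
|w(t)-e^{\mu(t-\tau)\Delta}w(\tau)|
\le CL\int_\tau^t\Big(\frac1{\sqrt{t-s}}+\frac1{\sqrt s}\Big)\Phi_{t-s}*g(s)\,ds
\le CL\sqrt t\,g(t).
\end{equation}

The next lemma controls the approach to the initial data. Put
\[
\omega(x,t)=\int_{\R^3}\Phi_t(y)\,|U_0(x-y)-U_0(x)|\,dy .
\]
By Minkowski's inequality and the continuity of translations, $\omega(t)\to0$ in
$L^3_{loc}$ as $t\to0$.

\begin{lemma}\label{data}
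Assume \eqref{small}. For $h<t<T$ and every unit ball $B$,
\begin{gather}
|u(t)-e^{t\Delta}u_0|\le C\sqrt t\,g(t)\le C,\label{udata}\\
\|U(t)-U_0\|_{L^{3/2}(B)}
\le C\|\omega(t)\|_{L^{3/2}(B)}+C\sqrt t\,\|U_0\|_{L^3_1}^2 .\label{Udata}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{udata}, apply \eqref{heat} to $\p_tu-\Delta u=\dv(\Ac\D u-\D u)+\fc$.
Proposition \ref{key} allows $L=C$.

For \eqref{Udata}, use Lemma \ref{linear} with $\tau=h$. With the constant
$c=U_0(x)$, we have
\[
|(\Gamma*U(h))(x)-c|=|(\Gamma*e^{h\Delta}(U_0-c))(x)|\le C\omega(x,t)
\]
by \eqref{Phi}. Next,
$|\Ac(x-y,s)-\Ac(x,s)|\le C|y|\int_0^1|\ul U(x-\theta y,s)|\,d\theta$. So
H\"older's inequality, Proposition \ref{key} and \eqref{g} give
$\|S(\cdot,y,s)\|_{L^{3/2}(B)}\le C\|U_0\|^2_{L^3_1}$ for all $y,s$. Now take the
$L^{3/2}(B)$-norm in \eqref{rep}.
\end{proof}

\section{\bf Higher regularity estimates}

Derivatives are estimated by applying Lemma \ref{linear} on a short time
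interval. No further smallness is required.

\begin{lemma}\label{higher}
Assume \eqref{small}. For every $k\ge0$,
\[
\|\D^kU(t)\|_\infty\le C_k\,t^{-(k+1)/2}\qquad(h\le t<T).
\]
If $U_0\in C_b^\infty$, then also $\|\D^kU(t)\|_\infty\le C(k,U_0)$, uniformly in
$h$ and $t$.
\end{lemma}

\begin{proof}
Fix $T'\in(h,T)$ and let $m_k=\sup_{h\le t\le T'}t^{(k+1)/2}\|\D^kU(t)\|_\infty$,
which is finite. Proposition \ref{key} gives $m_0\le N$. Let $k\ge1$, assume the
bounds for $m_0,\dots,m_{k-1}$, and let $D$ be a spatial derivative of order $k$.
Then $(Dv,Du)$ solves \eqref{lin} with the same $\Ac$ and with the sources
\[
D\Fc\qquad\text{and}\qquad D\fc+\dv\big(D(\Ac\D u)-\Ac\D Du\big).
\]
By the Leibniz rule, each source is a sum of bounded functions of $\ul u$
multiplied by products
\[
\D^{j_1}V_1\cdots\D^{j_l}V_l,\qquad V_i\in\{U,\ul U\},\quad l\ge2,\quad
\sum_i(j_i+1)=k+2 .
\]
In each product all $j_i\le k$, and at most one $j_i$ equals $k$. Also
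$\|\D\Ac\|_\infty|\D Du|\le C\|\ul U\|_\infty|\D^kU|$. So the quantity $S$ for the
differentiated system satisfies
\[
S(x,y,s)\le C_k(1+m_k)\,s^{-(k+2)/2}.
\]

Let $0<\eta\le1/2$ and apply Lemma \ref{linear} with $\tau=\max\{h,(1-\eta)t\}$.
The right side of \eqref{rep} is at most $C_k\sqrt\eta\,(1+m_k)t^{-(k+1)/2}$. If
$\tau=(1-\eta)t$, we move one derivative onto $\Gamma$ and find
\[
|\Gamma*DU(\tau)|\le C(\eta t)^{-1/2}m_{k-1}\tau^{-k/2}.
\]
If $\tau=h$, then $h\ge t/2$ and
$|DU(h)|\le C_kh^{-k/2}g(h)\le C_kt^{-(k+1)/2}$. Altogether,
\[
m_k\le C_k\eta^{-1/2}+C_k\sqrt\eta\,(1+m_k).
\]
Choosing $\eta$ with $C_k\sqrt\eta\le1/2$ completes the induction.

If $U_0\in C_b^\infty$, repeat the argument with the powers of $t$ omitted from
$m_k$ and with $\tau=\max\{h,t-\eta\}$. This time use $m_0\le N\|U_0\|_\infty$
and $\|DU(h)\|_\infty\le\|DU_0\|_\infty$.
\end{proof}

\section{\bf Existence of $L^3_{uloc}$-solutions}

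We first let $h\to0$, and then continue the solution to its maximal time.

\begin{prop}\label{local}
There is $\delta>0$, depending only on $k_1,\dots,k_4$, such that under
\eqref{small} there is a solution on $[0,T)$ with data $(v_0,u_0)$ and
$|U|\le Ng$. All derivatives of $(v,u)$ are bounded on $\R^3\times J$ for compact
$J\subset(0,T)$. If $U_0\in C_b^\infty$, this holds for compact $J\subset[0,T)$.
\end{prop}

\begin{proof}
{\it Step 1: the limit.} Let $J\subset(0,T)$ be compact. By \eqref{udata} and
Lemma \ref{higher}, $(v^h,u^h)$ and each of its spatial derivatives are bounded
on $\R^3\times J$, uniformly for small $h$. By \eqref{lin}, the same is true of
$\p_t(v^h,u^h)$. So along a sequence $h\to0$ the approximations converge with all
spatial derivatives, locally uniformly in $\R^3\times(0,T)$, to some $(v,u)$. The
retarded functions have the same limit. The bound $|U|\le Ng$ and the estimates
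of Lemmas \ref{data} and \ref{higher} pass to the limit, and $u$ solves
\eqref{ext}.

In the formula $v^h(t)=e^{t\Delta}v_0+\int_h^tK_{t-s}*\Fc^h(s)\,ds$, evaluated at
$x$, the integrand is dominated by the integrable function
$C(s(t-s))^{-1/2}\Phi_{t-s}(y)g(x-y,s)$. Hence \eqref{mild} holds with $F=F(u,U)$.
It follows that $\dv v=0$ and $\p_tv=\Delta v+\mathbb P\dv F$. This equation and
\eqref{ext} bound all time derivatives in terms of spatial ones, which gives the
stated regularity. In particular, $U$ is continuous from $(0,T)$ to
$L^\infty\subset L^3_{uloc}$.

{\it Step 2: the initial data.} By \eqref{udata} and \eqref{g}, $u$ is bounded
and $u(t)\to u_0$ in $L^3_{loc}$ as $t\to0$. By \eqref{Udata}, $U(t)\to U_0$ in
$L^{3/2}_{loc}$. Since $|U(t)|\le Ng(t)\le N(|U_0|+\omega(t))$, Vitali's theorem
improves this to convergence in $L^3_{loc}$. Together with \eqref{g}, this shows
that $U\in C_*([0,T),L^3_{uloc})$.

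{\it Step 3: the constraint.} The function $\rho=|u|^2-1$ is bounded on
$\R^3\times(0,T)$, and $\rho(\tau)\to0$ in $L^1_{loc}$ as $\tau\to0$. By
\eqref{rho}, we may apply \eqref{heat} to $\rho$ with $\mu=\lambda$,
$H_1=-\rho v$ and $L=C\|\rho\|_\infty$. Letting $\tau\to0$ and using
\eqref{small}, we obtain $\|\rho\|_\infty\le C\delta\|\rho\|_\infty$. Fix
$\delta<N^{-2}$ so that $C\delta<1$. Then $|u|=1$. By Lemma \ref{structure},
$(v,u)$ solves \eqref{EL1}--\eqref{EL2} with $\D q=\dv F-\mathbb P\dv F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Take any $\e_0>0$ with $2C_*\e_0\le\delta$. By \eqref{g}, Proposition \ref{local}
applies with $T=R^2$ to all data with $\|U_0\|_{L^3_R}\le2\e_0$. With $R=R_0$ it
gives a solution up to and including the time $t_1=R_0^2/2$, and
\[
\|U(t)\|_{L^3_{R_0}}\le N\|g(t)\|_{L^3_{R_0}}\le N\e_0\qquad(t\le t_1).
\]

Suppose that the solution has been constructed up to $t_j$, with
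$(v,u)(t_j)\in C_b^\infty$. Since $U(t_j)$ is bounded, there is a largest
$R_j\in\{1,\frac12,\frac14,\dots\}$ with $\|U(t_j)\|_{L^3_{R_j}}\le2\e_0$.
Proposition \ref{local}, with data $(v,u)(t_j)$, continues the solution up to
$t_{j+1}=t_j+R_j^2/2$. Both pieces are smooth up to $t_j$, and the equations
determine their time derivatives there from $(v,u)(t_j)$. So they join smoothly.
Formula \eqref{mild} persists by the semigroup property. With $T^*=\lim t_j$, we
obtain (i) and (ii).

Assume that $T^*<\infty$. Then $R_j\to0$. For large $j$, the maximality of $R_j$
gives a point $x_j$ with
\[
\|U(t_j)\|_{L^3(B_{2R_j}(x_j))}>2\e_0 ,
\]
and \eqref{conc} follows.

On the other hand, \eqref{conc} fails along any sequence $s_j\in(0,T^*)$ for
which $U(s_j)$ converges in $L^3_{uloc}$. Indeed, for a fixed large $i$, all
$j\ge i$ and $R\le1$, we have
$\|U(s_j)\|_{L^3_R}\le\e_0/2+CR\|U(s_i)\|_\infty$. Hence \eqref{conc} holds at no
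earlier positive time, and the solution cannot be extended beyond $T^*$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By \eqref{g}, Proposition \ref{local} applies with $T=\infty$. The resulting $U$
is continuous from $[0,\infty)$ to $L^3_{loc}$, and it is dominated by $Ng$, which
belongs to $C([0,\infty),L^3(\R^3))$. So $U\in C([0,\infty),L^3(\R^3))$.
\end{proof}

\section{\bf Uniqueness}

We begin with uniqueness for a short time at unit scale.

\begin{lemma}\label{uniq}
There is $\e_1\in(0,1)$, depending only on $k_1,\dots,k_4$, with the following
property. Let $(v_1,u_1)$ and $(v_2,u_2)$ be solutions on $[0,T)$ with the same
data. If $T\le\e_1$ and $\|U_m(t)\|_{L^3_1}\le\e_1$ for $m=1,2$ and $0<t<T$, then
the two solutions coincide.
\end{lemma}

\begin{proof}
Put $w=u_1-u_2$ and $Z=|U_1-U_2|+|w|$, and define the finite quantities
\[
X^2=\sup_{x_0}\int_0^T\!\!\int_{B_1(x_0)}Z^2,\qquad
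Y^2=\sup_{x_0}\int_0^T\!\!\int_{B_1(x_0)}|w|^2 .
\]
Let $\tilde f=f(u_1,U_1)-f(u_2,U_2)$, define $\tilde F$ likewise, and let
$H=(A(u_1)-A(u_2))\D u_2$. With $E=|U_1|+|U_2|$, Lemma \ref{structure} gives
\[
|H|\le CE|w|,\qquad |\tilde f|+|\tilde F|\le C(EZ+E^2|w|).
\]
On any ball $B=B_2(x_0)$ we have $\|E\|_{L^3(B)}\le C\e_1$, and
$\|w\|_{L^6(B)}\le C\|Z\|_{L^2(B)}$ by Sobolev's inequality. Hence, at each time,
\begin{equation}\label{diff}
\|H\|_{L^2(B)}+\|\tilde f\|_{L^{6/5}(B)}+\|\tilde F\|_{L^{6/5}(B)}
\le C\e_1\|Z\|_{L^2(B)} .
\end{equation}

We first estimate $v_1-v_2=\int_0^tK_{t-s}*\tilde F\,ds$, splitting $\tilde F$
into its parts inside and outside $B$. Since
$\int_0^\infty|\widehat K_t(\xi)|\,dt\le C/|\xi|$, Plancherel's theorem and
Young's inequality in time bound the inner contribution in $L^2(\R^3\times(0,T))$
by
\[
C\|1_B\tilde F\|_{L^2_t\dot H^{-1}}\le C\|\tilde F\|_{L^2_tL^{6/5}(B)}\le C\e_1X .
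\]
By (L1), the outer contribution is bounded pointwise on $B_1(x_0)$ by
\[
C\sum_{n\in\mathbb Z^3}(1+|n|)^{-4}\int_0^T\|\tilde F\|_{L^1(B_2(x_0+n))}\,ds
\le C\e_1X .
\]
Therefore
\begin{equation}\label{vdiff}
\int_0^T\!\!\int_{B_1(x_0)}|v_1-v_2|^2\le C\e_1^2X^2 .
\end{equation}

Next, $\p_tw=\dv(A(u_1)\D w+H)+\tilde f$. Multiply by $\phi^2w$, where
$\phi\in C_c^\infty(B)$ is a standard cut-off equal to $1$ on $B_1(x_0)$. By
\eqref{ell}, Young's inequality and \eqref{diff},
\[
\frac d{dt}\int\phi^2|w|^2+\lambda\int\phi^2|\D w|^2
\le C\int_B|w|^2+C\e_1\int_BZ^2 .
\]
Since $w(t)\to0$ in $L^2_{loc}$ as $t\to0$, integration gives
\begin{equation}\label{wdiff}
\sup_{t<T}\int_{B_1(x_0)}|w|^2+\int_0^T\!\!\int_{B_1(x_0)}|\D w|^2
\le CY^2+C\e_1X^2 .
\end{equation}
As $Y\le X$, the bound for the first term in \eqref{wdiff} yields
$Y^2\le CTX^2\le C\e_1X^2$. Inserting this in \eqref{wdiff} and adding
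\eqref{vdiff}, we obtain $X^2\le C\e_1X^2$. So $X=0$ if $\e_1$ is small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Take $\e_1$ from Lemma \ref{uniq}, and decrease $\e_0$ so that $N\e_0<\e_1$. The
class of solutions is invariant under
$(v,u)\mapsto(rv(rx,r^2t),u(rx,r^2t))$, and the $L^3_1$-norm of the rescaled $U$
is the $L^3_r$-norm of $U$. With $r=\min\{R,R_0\}$, Lemma \ref{uniq} shows that
the given solution agrees with that of Theorem \ref{thm1} for a short time.

Suppose that they agree up to a time $t_0>0$ interior to both intervals of
existence. By (ii), $U(t_0)$ is bounded, so $\|U(t_0)\|_{L^3_r}<\e_1$ for some
$r>0$. By continuity in $L^3_{uloc}$, both solutions keep this bound for a short
time after $t_0$, and Lemma \ref{uniq} applies again. Hence they agree on their
common interval. That interval is the whole interval of the given solution,
because $T^*$ is maximal.
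\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of
suitable weak solutions of the Navier-Stokes equations,
{\it Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{Ca} C. P. Calder\'on, Initial values of Navier-Stokes equations,
{\it Proc. Amer. Math. Soc.} 117 (1993), 761--766.

\bibitem{CP} M. Cannone and F. Planchon, Maximal functions inequalities and
Navier-Stokes, {\it RIMS K\^oky\^uroku} 1036 (1998).

\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, Well-posedness for local and
nonlocal quasilinear evolution equations in fluids and geometry,
arXiv:2407.05313.

\bibitem{Er} J. L. Ericksen, Conservation laws for liquid crystals,
{\it Trans. Soc. Rheology} 5 (1961), 23--34.

\bibitem{Fr} A. Friedman, {\it Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, Existence and partial
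regularity of static liquid crystal configurations,
{\it Comm. Math. Phys.} 105 (1986), 547--570.

\bibitem{HW} J. L. Hineman and C. Wang, Well-posedness of nematic liquid crystal
flow in $L^3_{uloc}(\R^3)$, {\it Arch. Ration. Mech. Anal.} 210 (2013), 177--218;
arXiv:1208.5965.

\bibitem{HLX} M.-C. Hong, J. Li and Z. Xin, Blow-up criteria of strong solutions
to the Ericksen-Leslie system in $\R^3$,
{\it Comm. Partial Differential Equations} 39 (2014), 1284--1328.

\bibitem{HM} M.-C. Hong and Y. Mei, Well-posedness of the Ericksen-Leslie system
for the Oseen-Frank model in $L^3_{uloc}(\R^3)$, arXiv:1703.02214.

\bibitem{HX} M.-C. Hong and Z. Xin, Global existence of solutions of the liquid
crystal flow for the Oseen-Frank model in $\R^2$,
{\it Adv. Math.} 231 (2012), 1364--1400.

\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in
$\R^m$, with applications to weak solutions, {\it Math. Z.} 187 (1984), 471--480.

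\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
{\it Linear and Quasi-linear Equations of Parabolic Type},
Amer. Math. Soc., 1968.

\bibitem{LR} P. G. Lemari\'e-Rieusset, {\it Recent Developments in the
Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{LR2} P. G. Lemari\'e-Rieusset, {\it The Navier-Stokes Problem in the
21st Century}, CRC Press, 2016.

\bibitem{Le} F. M. Leslie, Some constitutive equations for liquid crystals,
{\it Arch. Ration. Mech. Anal.} 28 (1968), 265--283.

\bibitem{LTX} J. Li, E. S. Titi and Z. Xin, On the uniqueness of weak solutions
to the Ericksen-Leslie liquid crystal model in $\R^2$,
{\it Math. Models Methods Appl. Sci.} 26 (2016), 803--822.

\bibitem{Mo} S. Monniaux, Uniqueness of mild solutions of the Navier-Stokes
equation and maximal $L^p$-regularity,
{\it C. R. Acad. Sci. Paris S\'er. I Math.} 328 (1999), 663--668.

\bibitem{W} C. Wang, Well-posedness for the heat flow of harmonic maps and the
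liquid crystal flow with rough initial data,
{\it Arch. Ration. Mech. Anal.} 200 (2011), 1--19.

\bibitem{WW} M. Wang and W. Wang, Global existence of weak solution for the 2-D
Ericksen-Leslie system,
{\it Calc. Var. Partial Differential Equations} 51 (2014), 915--962.

\end{thebibliography}

\end{document}
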